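# Counterexamples to the cyclic subspace code conjecture in every large prime degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trautmann, Manganiello, Braun and Rosenthal conjectured that for every $q$ and every $n>2k$, some $k$-dimensional subspace of $\mathbb F_{q^n}$ generates a cyclic orbit code of size $(q^n-1)/(q-1)$ and minimum distance $2k-2$. We disprove this. The conjecture fails for every sufficiently large prime $n=2k+1$ once $q$ is large, and for $(n,k)=(11,5)$ whenever $q>144$. We also extend the range in which it is known for all $q$ from $n\ge 4k+2$ to $n\ge 4k-6$.

## 1. Introduction

Let $F=\mathbb F_{q^n}$. An $\mathbb F_q$-subspace $V\subseteq F$ is a *Sidon space* if, for nonzero $a,b,c,d\in V$,
$$ab=cd\ \Longrightarrow\ \{a\mathbb F_q,b\mathbb F_q\}=\{c\mathbb F_q,d\mathbb F_q\}.$$
For $k=\dim V\ge3$, this holds exactly when the code $\{\lambda V:\lambda\in F^*\}$ has size $(q^n-1)/(q-1)$ and minimum subspace distance $2k-2$ [12].

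**Conjecture** ([13]; see [12, Conjecture 2] and [10, Conjecture 2.4]). For every prime power $q$ and every $n>2k$, the field $\mathbb F_{q^n}$ contains a $k$-dimensional Sidon space.

The original statement also allowed $n=2k$. That boundary case fails for $(q,n,k)=(2,8,4)$ by a computer search [7].

### Previous results

Bachoc, Serra and Zémor [4] proved that a Sidon space of dimension $k\ge3$ has $\dim V^2\ge 2k$, where $V^2$ is the span of all products. Hence $n\ge2k$ is necessary. Ben-Sasson, Etzion, Gabizon and Raviv [5] proved the conjecture for each $k$ and infinitely many $n$. Roth, Raviv and Tamo [12] proved it in three cases:

- $q\ge3$ and $n\ge 2k$ is even;
- $n$ has a divisor $m$ with $k\le m<n/2$;
- $n\ge4k+2$.

To my knowledge, no counterexample with $n>2k$ was known.

### New results

**Theorem 1.** There is an absolute constant $n_0$ with the following property. For every prime $n=2k+1\ge n_0$ there is $q_0(n)$ such that, for every prime power $q\ge q_0(n)$, the field $\mathbb F_{q^n}$ contains no $k$-dimensional Sidon space.

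**Theorem 2.** Let $q>144$ and $5\nmid n$. Every $5$-dimensional Sidon space $V\subseteq\mathbb F_{q^n}$ has $\dim V^2\ge12$. In particular, $\mathbb F_{q^{11}}$ contains no $5$-dimensional Sidon space.

**Theorem 3.** The field $\mathbb F_{q^n}$ contains a $k$-dimensional Sidon space if $k\ge3$ and $n\ge4k-6$. If $k\ge4$ and $q\ge4$, then $n\ge4k-7$ suffices.

Combining Theorems 2 and 3 with [4] and [12] gives a complete answer in small dimensions.

**Corollary.** Let $q>144$ and $3\le k\le5$. Then $\mathbb F_{q^n}$ contains a $k$-dimensional Sidon space if and only if $n\ge2k$ and $(n,k)\ne(11,5)$.

### Method

The starting point is an idea that Antrobus and Gluesing-Luerssen [1] used for rank-metric codes. They read a distance condition as the absence of points on a determinantal variety, and compare the finite field with its algebraic closure. If the variety can be empty over the closure, good codes are generic. Otherwise they exist only when Frobenius moves every point, as it moves the eigenvalues of a spectrum-free matrix.

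We turn this comparison into a nonexistence proof. The Sidon condition is also determinantal, and we show that in large prime degree Frobenius must fix an entire component of the variety.

We use the following standard results.

- **Bézout's inequality** [6, §§8.4, 12.3]. The sum of the degrees of the components of an intersection is at most the product of the degrees. For a subset of affine $m$-space defined by polynomials of degree at most $d$, this sum is at most $d^m$.
- **Determinantal varieties** [6, §14.4]. The $k\times(k+1)$ matrices of rank at most $k-2$ form an irreducible cone of codimension $6$ and degree $\frac14\binom{k+1}3\binom{k+2}3$.
- **Lang–Weil** [9]. A geometrically irreducible $\mathbb F_q$-variety of dimension $d$ has $(1+o(1))q^d$ rational points, uniformly for bounded degree and ambient dimension.
- **Aubry–Perret** [3]. An absolutely irreducible projective plane curve of degree $d$ over $\mathbb F_q$ has at least $q+1-(d-1)(d-2)\sqrt q$ rational points.
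- **Hopf's lemma** (see [2, Ch. III]). Over an algebraically closed field, the image of a bilinear map on $A\times B$ without zero divisors spans a space of dimension at least $\dim A+\dim B-1$, for $A,B\neq0$.

## 2. Proof of Theorem 2

Call a nonzero quadratic form over $\mathbb F_q$ *split* if it equals $\ell_1\ell_2-\ell_3\ell_4$ for linear forms $\ell_i$ over $\mathbb F_q$. Equivalently, it vanishes on a rational subspace of codimension $2$.

Let $v=(v_1,\dots,v_k)$ be a basis of $V$. By unique factorization of polynomials,
$$V\text{ is Sidon}\iff\text{no split form vanishes at }v.\tag{1}$$

By the classification of quadrics [8], valid in every characteristic, a nonzero form in five variables is of exactly one of three types:

- split;
- nonsingular, with $q^4$ zeros in $\mathbb F_q^5$;
- a cone over an elliptic quadric surface, with $q^4-(q-1)q^2$ zeros.

The singular forms are the zeros of the half-discriminant, an integer polynomial of degree $5$ in the coefficients.

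**Lemma 2.1.** Let $\Lambda$ be a $4$-dimensional space of quadratic forms in five variables over $\mathbb F_q$, with no split member. Let $e$ be the number of singular members up to scalars, and let $\nu$ be the number of common zeros in $\mathbb P^4(\mathbb F_q)$. Then $(e,\nu)=(q,0)$ or $(0,1)$.

*Proof.* Put $z=1+(q-1)\nu$. Counting pairs $(Q,x)\in\Lambda\times\mathbb F_q^5$ with $Q(x)=0$ in two ways gives
$$q^5+(q^4-1)q^4-e(q-1)^2q^2=zq^4+(q^5-z)q^3 .$$
This simplifies to $e=q(1-\nu)$. ∎

**Lemma 2.2.** Let $q>144$, and let $f$ be a quintic form over $\mathbb F_q$ with at most $q$ zeros in $\mathbb P^3(\mathbb F_q)$. Then $f$ is a constant times the product of the five conjugates of a linear form over $\mathbb F_{q^5}$.

*Proof.* A plane section with an absolutely irreducible factor over $\mathbb F_q$ has at least $q+1-12\sqrt q>1$ rational points.

Since $q(q^2+q+1)<q^3+q^2+q+1$, some rational plane $\Pi$ contains no rational zero of $f$. The restriction $f|_\Pi$ has no factor of degree $1$ or $2$ over $\mathbb F_q$, because such a factor has a rational zero. So it is irreducible but not absolutely irreducible, and it defines five conjugate lines.

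Take a rational line $\ell\subset\Pi$. It meets one of these lines in a point $x$ of degree $5$, so $f|_\ell$ is irreducible. Hence $f$ is irreducible over $\mathbb F_q$ on each of the $q+1$ rational planes through $\ell$. At most $q/2$ of these planes contain two or more rational zeros. Each of the others cuts out five conjugate lines, one of which passes through $x$.

The surface $f=0$ therefore contains at least six lines through $x$. It is smooth at $x$, because $x$ is a simple root of $f|_\ell$. The six lines lie in the tangent plane at $x$, so that plane is a component of the surface. It is defined over $\mathbb F_{q^5}$, and its five conjugates are distinct because they meet $\ell$ in distinct points. ∎

*Proof of Theorem 2.* Suppose $\dim V^2\le11$. The quadratic forms in five variables have dimension $15$, so some $4$-dimensional space $\Lambda$ of them vanishes at $v$. By (1) it has no split member.

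Let $f$ be the half-discriminant on $\Lambda$. By Lemma 2.1 it has $0$ or $q$ rational projective zeros. By Lemma 2.2 it is a constant times the norm of a linear form $L$ over $\mathbb F_{q^5}$. The rational zeros of $L$ form a projective subspace, which cannot have exactly $q$ points. So there are none, and the four coefficients of $L$ are linearly independent over $\mathbb F_q$.

Since $5\nmid n$, they remain independent over $F$. Thus every nonzero member of $\Lambda\otimes F$ is nonsingular. Lemma 2.1, applied over $F$, shows that $\Lambda$ has exactly one common zero in $\mathbb P^4(F)$. But $(v_1:\dots:v_5)$ and $(v_1^q:\dots:v_5^q)$ are two distinct common zeros, a contradiction. ∎

## 3. Proof of Theorem 1

Throughout this section $n=2k+1$ is a sufficiently large prime. All constants and all $o(n)$ terms are independent of $q$ and $V$.

### 3.1 The determinantal variety

Let $\Omega=\overline{\mathbb F}_q$. Index the coordinates of $\Omega^n$ by $\mathbb Z_n$ and multiply vectors coordinatewise. Put $\varphi(x)_i=x_{i-1}^q$. The embedding $x\mapsto(x^{q^i})_i$ identifies $F$ with the fixed points of $\varphi$, and $F\otimes\Omega$ with $\Omega^n$.

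Let $V\subset F$ be any $k$-dimensional subspace and put $C=\Omega V$. Both $C$ and its orthogonal complement $C^\perp$ are $\varphi$-stable. For $\lambda\in\Omega^n$, define a bilinear form on $C\times C^\perp$ by
$$\beta_\lambda(a,w)=\sum_i\lambda_ia_iw_i .$$
Its two kernels are
$$K_\lambda=\{a\in C:\lambda a\in C\},\qquad K'_\lambda=\{w\in C^\perp:\lambda w\in C^\perp\}=(C+\lambda C)^\perp,$$
and $\dim K'_\lambda=\dim K_\lambda+1$. Set
$$Z=\{\lambda\in\Omega^n:\dim K_\lambda\ge2\}.$$
This set is $\varphi$-stable, and each of its components has codimension at most $6$. Each $\lambda_i$ enters $\beta_\lambda$ through a matrix of rank at most one. So the minors defining $Z$ have degree at most one in each variable.

**Proposition 3.1.** Some irreducible component of $Z$ is $\varphi$-stable.

This implies Theorem 1. Such a component is defined over $\mathbb F_q$, has dimension at least $n-6$, and has degree bounded in terms of $n$. For large $q$, Lang–Weil gives a point $\lambda\in F\setminus\mathbb F_q$ on it. Then there are independent $a,d\in V$ with $\lambda a,\lambda d\in V$. The equation $a\cdot\lambda d=\lambda a\cdot d$ shows that $V$ is not Sidon.

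The rest of the section proves Proposition 3.1.

### 3.2 Kernel vectors have few zeros

A *progression* is an arithmetic progression in $\mathbb Z_n$ with nonzero difference.

**Lemma 3.2.** Consider a translation-invariant matroid of rank $h$ on $\mathbb Z_n$.

(a) A progression of length $l$ has rank $\min(l,h)$.

(b) If $h\le6$, every proper flat has size $o(n)$.

*Proof.* (a) Suppose a term lies in the closure of the preceding $i$ terms. By translation, so does every later term. These terms exhaust $\mathbb Z_n$, so the first $i$ terms span.

(b) Let $f_i$ be the largest size of a proper flat of rank at most $i$. Then $f_0=0$. If $\Phi$ is a nonempty proper flat and $y\ne0$, then $\Phi\cap(\Phi+y)$ is a flat of smaller rank. Summing over $y$ gives $f_i(f_i-1)\le nf_{i-1}$, and (b) follows by induction. ∎

**Lemma 3.3.** Let $E$ be $C$ or $C^\perp$, and let $r(U)$ be the dimension of the projection of $E$ to the coordinates in $U\subseteq\mathbb Z_n$. If $r(U)<\dim E$, then
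$$2r(U)-|U|\ge\min(|U|,9).$$
In particular, any nine coordinates are independent on $E$.

*Proof.* The function $r$ is a translation-invariant matroid rank function. Put $\rho(U)=r(U)-|U|\dim E/n$. Then $\rho$ is submodular and vanishes on $\emptyset$ and $\mathbb Z_n$. Also $2r(U)-|U|\ge2\rho(U)-1$. By Lemma 3.2(a), $\rho\ge\min(l,n-l)/3$ on progressions of length $l$.

For $g:\mathbb Z_n\to\mathbb R$, consider the Lovász extension
$$\hat\rho(g)=\int_{\mathbb R}\rho(\{g>\tau\})\,d\tau .$$
It is convex and positively homogeneous [11], and $\hat\rho(1_U)=\rho(U)$.

Let $u=\min(|U|,n-|U|)$. By Parseval's identity, some $\xi\ne0$ satisfies
$$A:=\Big|\sum_{x\in U}e^{2\pi i\xi x/n}\Big|\ge\sqrt{u/2}.$$
For a suitable phase $\alpha$,
$$g(x):=\sum_{y\in\mathbb Z_n}\big(1+\cos(2\pi\xi y/n)\big)1_{U+y}(x)=|U|+A\cos(2\pi\xi x/n-\alpha).$$
The weights are nonnegative and sum to $n$, so $\hat\rho(g)\le n\rho(U)$.

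Every set $\{g>\tau\}$ is a progression. When $|\tau-|U||<A/2$, its length lies between $n/3-1$ and $2n/3+1$. Hence $\hat\rho(g)\ge An/10$, and so $\rho(U)\ge\sqrt{u/2}/10$. This proves the lemma when $u\ge5000$.

By Dirichlet's simultaneous approximation theorem, for large $n$ every set of fewer than $5000$ elements lies in a progression of length $k$. If $|U|<5000$, this gives $r(U)=|U|$. If $n-|U|<5000$, then $U$ contains a progression of length $k+1$, so $r(U)=\dim E$, which is excluded. ∎

For an irreducible closed set $Y\subseteq\Omega^n$, write $K_Y$ and $K'_Y$ for the kernels at a general point of $Y$.

**Lemma 3.4.** If $Y$ has codimension $h\le8$, every nonzero vector of $K_Y$ or $K'_Y$ has at most $h$ zeros.

*Proof.* Fix $E$ and $U\neq\mathbb Z_n$. Consider those $\lambda$ for which some $a\in E$ has zero set exactly $U$ and satisfies $\lambda a\in E$. Both $a$ and $\lambda a$ vanish on $U$. This pair, up to scaling, determines $\lambda$ outside $U$. So these $\lambda$ form a constructible set of dimension at most
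$$2(\dim E-r(U))-1+|U|\le n-\min(|U|,9).$$
If this set contains a dense subset of $Y$, then $|U|\le h$. ∎

We also need a tangent space computation. Let $\kappa=\dim K_\lambda$. Near $\lambda$, the locus where the kernel has dimension at least $\kappa$ is defined by a $\kappa\times(\kappa+1)$ Schur complement. Its differential is $x\mapsto\beta_x|_{K_\lambda\times K'_\lambda}$. Write $KK'$ for the span of the products $aw$ with $a\in K$ and $w\in K'$. We obtain two facts.

- **(T1)** The tangent space of $Y$ at a general point is orthogonal to $K_YK'_Y$.
- **(T2)** If $\kappa=2$, then near $\lambda$ the set $Z$ lies in a smooth irreducible variety of codimension $\dim K_\lambda K'_\lambda$.

If $Y\subseteq Z$ has codimension at most $8$, Lemma 3.4 shows that products of nonzero vectors of $K_Y$ and $K'_Y$ are nonzero. Hopf's lemma then gives
$$\dim K_YK'_Y\ge2\dim K_Y\ge4.\tag{2}$$

### 3.3 Dense and sparse components

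Say that an irreducible $Y$ is *visible in* $I\subseteq\mathbb Z_n$ if the coordinates outside $I$ are algebraically independent on $Y$. These sets $I$ are the spanning sets of a matroid $\mathcal M(Y)$, the dual of the algebraic matroid of $Y$. It has the following properties:

- its rank is $\operatorname{codim}Y$;
- a set is independent exactly when forgetting its coordinates is generically finite on $Y$;
- $\mathcal M(\varphi Y)$ is the translate of $\mathcal M(Y)$ by $1$.

A *stratum* is a component of $Z$, or a component of the intersection of two components of $Z$.

There is an absolute constant $M$ such that **at most $M$ strata are visible in any given $I$ with $|I|\le8$.** Indeed, fix general values of the coordinates outside $I$. The fibre of $Z$ is defined in $\Omega^I$ by polynomials of degree at most $8$. Bézout's inequality bounds the number and degrees of its components, and then those of their pairwise intersections.

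Call a component of $Z$ *dense* if its $\varphi$-orbit has fewer than $n$ members, and *sparse* otherwise.

The orbit length of a dense component $Y$ is prime to $n$. Therefore
$$Y\text{ dense and }\varphi^nY=Y\ \Longrightarrow\ \varphi Y=Y.\tag{3}$$
For the same reason, $\mathcal M(Y)$ is translation-invariant. By Lemma 3.2(a), $Y$ is visible in $\{1,\dots,6\}$. So there are at most $M$ dense components.

**Lemma 3.5.** For each sparse component $Y$, the matroid $\mathcal M(Y)$ has a cocircuit $D(Y)$ of size $o(n)$.

*Proof.* Let the smallest cocircuit have size $\varepsilon n$, and let $h\le6$ be the rank. Choosing elements one at a time gives at least $(\varepsilon n)^h$ ordered bases. The same holds for each of at least $n$ conjugates of $Y$. Each $h$-tuple is a basis for at most $M$ components. Hence $n\varepsilon^h\le M$. ∎

**Lemma 3.6.** There is at least one dense component.

*Proof.* Use $\varphi$-fixed bases of $C$ and $C^\perp$. Then the image of $\lambda\mapsto\beta_\lambda$ is a space of $k\times(k+1)$ matrices cut out by independent hyperplanes over $\mathbb F_q$.

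Start with the cone of matrices of rank at most $k-2$. It is Frobenius-stable, and its degree $\frac14\binom{k+1}3\binom{k+2}3$ is prime to $n$. Intersect it with the hyperplanes one at a time, keeping an irreducible cone whose degree and Frobenius orbit length are both prime to $n$.

This is always possible. If the current cone lies in the next hyperplane, keep it. Otherwise its degree is the sum, with multiplicities, of the degrees of the components of the section. Its stabilizer in the Frobenius group permutes these components. Some orbit must then have both length and degree prime to $n$, and we keep one member of it.

The preimage of the final cone is an irreducible set $Y_0\subseteq Z$ of codimension at most $6$, with orbit length prime to $n$. Its matroid is translation-invariant, so all its conjugates are visible in $\{1,\dots,6\}$. The same then holds for the conjugates of a component of $Z$ containing $Y_0$. That component has at most $M<n$ conjugates. ∎

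### 3.4 A generic set of coordinates

By Ramsey's theorem, there is an absolute constant $N$ such that every colouring of the $6$-subsets of an $N$-set with $64$ colours has a monochromatic $14$-set.

For large $n$ there is an $N$-set $S\subset\mathbb Z_n$ with the following properties.

- **(G1)** Let a stratum $Y$ be visible in $I\subset S$, with $|I|\le8$. Let $U\subseteq I$ and $j\in S\setminus I$. If some nonzero vector of $K_Y$ vanishes on $U$, then some vector of $K_Y$ vanishes on $U$ but not at $j$. The same holds for $K'_Y$.
- **(G2)** If a sparse component $Y$ is visible in a $6$-set $I\subset S$, then $D(Y)\cap S\subseteq I$.
- **(G3)** Every dense component is visible in every $6$-subset of $S$.

To see this, choose the $N$ elements independently and uniformly. A repetition, or a failure of one of these properties, requires one element to fall in a set of size $o(n)$ determined by the others. This follows from the bound $M$, together with Lemma 3.4 for (G1), Lemma 3.5 for (G2) and Lemma 3.2(b) for (G3). There are boundedly many such events, so the total failure probability is $o(1)$.

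**Lemma 3.7.** At most five components of $Z$ are visible in any $6$-set $I\subset S$.

*Proof.* Let $Y$ be such a component. We first show that no coordinate $i\in I$ vanishes identically on $K_Y$. If one did, changing $\lambda_i$ would keep a general point of $Y$ inside $Z$. Since $Y$ is a component, it would be invariant under such changes, and hence visible in $I\setminus\{i\}$. This contradicts (G1) with $U=\emptyset$ and $j=i$.

Fix general values $\lambda_i$ for $i\notin I$, and put
$$L=\{(a,c)\in C\oplus C:\ c_i=\lambda_ia_i\text{ for }i\notin I\}.$$
A dependence among these equations would give a nonzero vector of $K'_\lambda$ vanishing on $I$, for general $\lambda\in\Omega^n$. Lemma 3.4 excludes this. So $\dim L=2k-(n-6)=5$.

Let $X\subseteq\mathrm{Gr}(2,L)$ consist of the subspaces $W$ on which $(a,c)\mapsto(a_i,c_i)$ has rank at most one for every $i\in I$. This is a linear section of $\mathrm{Gr}(2,5)$, which has degree $5$. So $X$ has at most five components.

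Let $X^\circ\subseteq X$ be the open subset where no $a_i$ with $i\in I$ vanishes identically on $W$. Setting $\lambda_i=c_i/a_i$ for $i\in I$ defines a morphism $X^\circ\to Z$. By the first paragraph, each visible $Y$ has a point in the image that lies on no other component of $Z$. Each component of $X^\circ$ maps into a single component of $Z$, so there are at most five such $Y$. ∎

**Lemma 3.8.** Either $Z$ has exactly one dense component, or there is a $14$-set $H\subset S$ in which no sparse component is visible.

*Proof.* Order $S$. Suppose a sparse component $Y$ is visible in a $6$-subset of $S$. A cocircuit meets every spanning set, so we may define $\sigma(Y)=\min(D(Y)\cap S)$. By (G2), $\sigma(Y)$ belongs to every $6$-subset of $S$ in which $Y$ is visible.

Colour each $6$-set $I\subset S$ by the set of positions that the elements $\sigma(Y)$ occupy in $I$, as $Y$ ranges over the sparse components visible in $I$. Let $H=\{h_1<\dots<h_{14}\}$ be monochromatic. If its colour is empty, no sparse component is visible in $H$, because the matroids have rank at most $6$.

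Otherwise some sparse $Y$ is visible in $\{h_5,\dots,h_{10}\}$. We claim that $\{h_1,\dots,h_4\}$ is independent in $\mathcal M(Y)$. List these four elements in any order as $j,j_1,j_2,j_3$. By (G1), there are $a\in K_Y$ and $w\in K'_Y$ with
$$a_jw_j\ne0,\qquad a_{j_1}=0,\qquad w_{j_2}=w_{j_3}=0 .$$
By (T1), a tangent vector supported on the four coordinates must vanish at $j$. As $j$ was arbitrary, the tangent vector is zero, which proves the claim. Likewise $\{h_{11},\dots,h_{14}\}$ is independent.

Extend these two independent sets to spanning $6$-subsets of $H$. The position of $\sigma(Y)$ is at least $5$ in the first and at most $2$ in the second. By matroid exchange, the two sets are joined by a chain of spanning $6$-subsets of $H$, changing one element at a time. Each contains $\sigma(Y)$, whose position changes by at most one at each step.

So the colour of $H$ contains $2,3,4,5$. Hence at least four sparse components are visible in each $6$-subset of $H$. By (G3) and Lemma 3.7 there is at most one dense component, and by Lemma 3.6 there is exactly one. ∎

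A unique dense component is $\varphi$-stable. We may therefore assume that the second alternative of Lemma 3.8 holds.

### 3.5 A component fixed by $\varphi^n$

Choose disjoint sets $B,J\subset H$ with $|B|=3$ and $|J|=5$. Let $C_B$ be the space of vectors of $C$ vanishing on $B$. By Lemma 3.3, $\dim C_B=k-3$, and a general vector of $C_B$ has no other zeros.

Let $P$ be the closure of the set of $\lambda$ such that $\lambda a=c$ for some $a,c\in C_B$, where $a$ has no zeros outside $B$. The coordinates of $\lambda$ in $B$ are unrestricted. The set $P$ is irreducible and $\varphi^n$-stable.

**Step 1: $P$ is visible in $J$.** Take general values $\lambda_i$ for the $n-8$ indices outside $B\cup J$. Since $\dim(C_B\oplus C_B)=n-7$, some nonzero pair $(a,c)\in C_B\oplus C_B$ satisfies $c_i=\lambda_ia_i$ at these indices.

Let $U_0$ be the set of those indices at which $a_i=0$. Some fixed $U_0$ occurs for a dense set of values. Put $U=B\cup U_0$. Both $a$ and $c$ vanish on $U$, so counting dimensions gives
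$$n-8-|U_0|\le2(k-r(U))-1 .$$
This says $2r(U)-|U|\le3$, so $U_0=\emptyset$ by Lemma 3.3. Thus $(a,c)\mapsto(c_i/a_i)_{i\notin B\cup J}$ is dominant, as required.

**Step 2: a subvariety of $Z$.** For $T\subseteq B$, put
$$N_T(\lambda)=\{(d,b)\in C\oplus C:\ b_i=\lambda_id_i\text{ for }i\notin T\}.$$
We have $\dim N_B(\lambda)\ge2k-(n-3)=2$. Choose $T\subseteq B$ minimal such that $\dim N_T(\lambda)\ge2$ for general $\lambda\in P$. Let $t=|T|$.

We construct an irreducible, $\varphi^n$-stable set $Y\subseteq Z$, visible in $T\cup J$, such that
$$\dim K_Y=2,\qquad s:=\dim K_YK'_Y\ge\max(4,t+3).\tag{4}$$

If $t=0$, take $Y=P$. It has codimension at most $5$, so (4) follows from (T1) and (2).

Let $t\ge1$. Take a general $\lambda\in P$, with $\lambda a=c$ as in the definition of $P$. By minimality, $N_{T\setminus\{j\}}(\lambda)=\langle(a,c)\rangle$ for each $j\in T$. Hence
$$N_T(\lambda)=\langle(a,c),(d,b)\rangle,\qquad (d_j,b_j)\ne(0,0)\ \text{ for }j\in T .$$
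In fact $d_j\ne0$. The birational involution $\lambda\mapsto\lambda^{-1}$ preserves $P$ and swaps the two entries of each pair. So if $d_j$ vanished for general $\lambda$, then $b_j$ would too.

Form $\tilde\lambda$ from $\lambda$ by replacing $\lambda_j$ with $b_j/d_j$ for each $j\in T$. This does not depend on the choice of $(d,b)$, because $a$ and $c$ vanish on $T$. Let $Y$ be the closure of the set of these $\tilde\lambda$. It is irreducible and $\varphi^n$-stable. By Step 1 it is visible in $T\cup J$. By construction,
$$N_T(\tilde\lambda)=N_\emptyset(\tilde\lambda),\qquad K_{\tilde\lambda}=\langle a,d\rangle .$$

The projection $K'_{\tilde\lambda}\to\Omega^T$ is onto. Indeed, a vector supported on $T$ and orthogonal to $K'_{\tilde\lambda}$ has the form $b'-\tilde\lambda d'$ with $(d',b')\in N_T(\tilde\lambda)=N_\emptyset(\tilde\lambda)$, so it is zero.

Consequently $dK'_{\tilde\lambda}$ projects onto $\Omega^T$. The space $aK'_{\tilde\lambda}$ vanishes on $T$, and it has dimension $3$ by Lemma 3.4. This proves (4).

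**Step 3: $Y$ lies on only one component of $Z$.** Suppose it lies on two, $Y_1$ and $Y_2$. By (T2), near a general point of $Y$ both lie in one smooth irreducible variety of codimension $s$. Neither contains the other, so both have codimension at least $s+1$. Every component of $Y_1\cap Y_2$ therefore has codimension at least $s+2$. Thus
$$s+1\le6,\qquad s+2\le\operatorname{codim}Y\le t+5 .$$
By (4), this forces $t\in\{1,2\}$ and $\operatorname{codim}Y=s+2$. So $Y$ is a component of $Y_1\cap Y_2$, and hence a stratum.

Pick $j\in B\setminus T$. The vectors of $K_Y$ vanishing on $T$ are the multiples of $a$, and they all vanish at $j$. This contradicts (G1) with $I=T\cup J$ and $U=T$.

**Conclusion.** The unique component of $Z$ containing $Y$ is $\varphi^n$-stable. It is visible in $H$, so it is dense. By (3) it is $\varphi$-stable. This proves Proposition 3.1 and Theorem 1. ∎

## 4. Proof of Theorem 3

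Choose $v$ uniformly among the linearly independent $k$-tuples in $F$. A nonzero product of two rational linear forms never vanishes at $v$. Up to scalars, the remaining split forms are as follows [8].

| Type | Number of forms |
|---|---|
| $x_1x_2-x_3x_4$ | $\binom k4_q\,q^4(q^2+1)(q^3-1)/2$ |
| $x_1x_2-x_3^2$ | $\binom k3_q\,q^2(q^3-1)$ |
| irreducible binary | $\binom k2_q\,q(q-1)/2$ |

Condition on the other variables that occur in the form. Then $x_1$ is uniform on at least $q^n-q^3$ values. At most one of them gives a zero in the first two cases, and at most two in the third.

Put $x=q^k$. By (1) and the union bound, the span of $v$ fails to be Sidon with probability at most $R/(q^n-q^3)$, where
$$R=\frac{(x-1)(x-q)\big(x^2+(q^3-q^2-2q)x+q^5-2q^4+2q^2\big)}{2q^2(q-1)(q^2-1)^2}.$$

For $k=3$ we have $R=(q^3-1)(q^2+q)<q^6-q^3$, which suffices.

For $k\ge4$, the last factor of the numerator is at most $x^2(1+1/q)$. Hence
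$$R<\frac{q^4}{2(q-1)^3(q+1)}\,q^{4k-7}.$$
This is less than $0.95\,q^{4k-7}$ for $q\ge4$, and less than $0.43\,q^{4k-6}$ for $q=3$. For $q=2$,
$$R=\frac{(x-1)(x-2)(x^2+8)}{72}<\frac{x^4}{72}=\frac89\,2^{4k-6}.$$
In each case covered by the theorem, $R<0.95\,q^n<q^n-q^3$. So a Sidon space exists. ∎

## 5. What remains open

The constant $n_0$ produced by the proof is very large, and the primes between $11$ and $n_0$ are not decided here. For large prime $n$ and large $q$, Theorems 1 and 3 place the largest dimension of a Sidon space between $\lfloor(n+7)/4\rfloor$ and $(n-3)/2$. Its exact value is open.
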